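\documentclass{amsart}
\usepackage{amssymb,amsmath,bbm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\Vh}{\widehat{V}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Slack Realization Spaces via the Ratio Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the theorem of Gouveia, Macchia, Thomas
and Wiebe that the positive part of the slack variety of a polytope, modulo
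scalings, parametrizes its realizations up to projective equivalence, and that
the affine version of this space is rationally equivalent to the classical
realization space. The main step is to recognize a slack matrix from its support
and rank. Earlier proofs of this step use topology or the connectivity of the
flag graph. We use only the ratio test of linear programming and an induction on
the dimension. The same induction removes the connectivity hypothesis from a
realizability criterion of Dobbins.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:introduction}

The realizations of a polytope $P$ are the polytopes that share its face
lattice. They are classically recorded by their vertex coordinates, after an
affine basis has been pinned down \cite{RG96}. One may instead record a slack
matrix, which lists the value of each facet inequality at each vertex. Gouveia,
Macchia, Thomas and Wiebe \cite{GMTW19} turned this idea into two algebraic
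models. Their main result has three parts: the positive points of two
determinantal varieties are exactly the generalized and the true slack matrices
of realizations of $P$; the scaling orbits of these points correspond to
projective and to affine equivalence classes; and the second orbit space is
rationally equivalent to the classical model.

The difficulty lies in the first part. A nonnegative matrix with the right
support and rank yields points and halfspaces with the right incidences, but one
must show that the convex hull of the points has no further facets. In
\cite{GMTW19} this is imported from \cite[Theorem~22]{GGKPRT13}, whose proof is
topological; see also the homological completeness test of Joswig and Ziegler
\cite{JZ04}. The simplest proof we know of is due to Dobbins \cite{Dob14}, who
builds on work of D\'iaz \cite{Dia99}. He embeds the face lattice of $P$ in that
of the convex hull and matches their ranks. The diamond property in both
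lattices makes the two flag graphs regular of the same degree, and since the
flag graph of a polytope is connected, the embedding is onto. Flag connectivity,
which needs an inductive proof of its own, is also the tool used for this purpose
in the recent work \cite{GG26}.

\subsection{Our contribution}
We prove all three parts (Theorem~\ref{thm:positive},
Corollary~\ref{cor:classes} and Theorem~\ref{thm:rational}) without topology,
flags or any connectivity statement, and without quoting any result on slack
matrices. Given a vector that satisfies the prescribed inequalities, we subtract
a multiple of one generator until some inequality becomes tight, and continue in
the corresponding facet of $P$. Each step lowers the dimension of the ambient
space, so the rank bound forces the final remainder to be zero. This is
Lemma~\ref{lem:key}. The only property of face lattices behind its induction is
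that every ridge lies in a second facet.

The subtraction step is classical. It drives the constructive proof of
Carath\'eodory's theorem \cite[Section~6.5]{GLS88}, and it is the recursion
behind pulling triangulations, which are combined with a connectivity argument
in \cite{JZ04} to certify that a description of a polytope is incomplete. Our
observation is that the recursion can be steered by the faces of $P$ while it
acts on vectors that are not yet known to realize $P$.

The rest is linear algebra. Affine and projective equivalence are handled
together by comparing column spaces, a point of view found in \cite{Dob14} and
developed in \cite{GMW20}. The rational equivalence is given by one formula in
each direction. These formulas hold for every affine basis, so we need neither
the special basis used in \cite{GMTW19} nor the change of basis lemma
\cite[Lemma~2.5.4]{RG96}.

\subsection{Organization of the paper}
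Section~\ref{sec:bg} fixes notation and lists the textbook facts we use.
Section~\ref{sec:main} contains the whole proof. In Section~\ref{sec:app} we
apply the same argument to lattices that are not known to be polytopal.

\section{Background: Faces, Slack Matrices and Slack Ideals} \label{sec:bg}

We use the following basic facts; see \cite[Lecture~2]{Zie95} and
\cite[Chapter~8]{Sch86}. By convention, the empty set is the only facet of a
point.

\begin{enumerate}
\item[(P1)] Let $F$ be a facet of a $d$-polytope $P$, with $d\geq 1$. Then $F$
is a $(d-1)$-polytope whose vertices are the vertices of $P$ in $F$, and each
facet of $F$ equals $F\cap F'$ for another facet $F'$ of $P$.
\item[(P2)] If a polytope is the solution set of finitely many affine
inequalities, redundant or not, then its nonempty faces are the nonempty sets
obtained by turning some of these inequalities into equations. A
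full-dimensional polytope is the solution set of its facet inequalities.
\item[(P3)] Each face of $\conv\{q_1,\dots,q_v\}$ is the convex hull of the
points $q_i$ that it contains. Every maximal chain of faces of an $r$-polytope
has $r+2$ members.
\end{enumerate}

Fix a $d$-polytope $P\subset\RR^d$, $d\geq1$, with labelled vertices
$p_1,\dots,p_v$ and facets $F_1,\dots,F_f$. A {\em realization} of $P$ is a
labelled polytope $Q$ whose face lattice is isomorphic to that of $P$ by a map
preserving the labels. It has dimension $d$, and we identify its affine hull
with $\RR^d$. Two realizations $Q,Q'$ are {\em projectively} (respectively,
{\em affinely}) {\em equivalent} if some invertible projective (respectively,
affine) transformation, defined on all of $Q$, maps $Q$ onto $Q'$ and preserves
the vertex labels.

Points are written as row vectors, and $\one$ is the all-ones column. For a
realization $Q$ with vertices $q_i$, let $\Vh$ be the $v\times(d+1)$ matrix with
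rows $(1,q_i)$. It has rank $d+1$. Write the $j$th facet inequality of $Q$ as
$(1,u)H_j\geq0$, and let $H$ be the matrix with columns $H_1,\dots,H_f$. Then
\begin{equation} \label{eq:slack}
S_Q=\Vh H
\end{equation}
is a {\em (true) slack matrix} of $Q$. Since a facet spans a hyperplane,
\begin{equation} \label{eq:unique}
\text{the solutions $h$ of ``$(1,q_i)h=0$ whenever $p_i\in F_j$'' form the line }
\RR H_j.
\end{equation}
Thus $S_Q$ is unique up to positive column scalings. A {\em generalized slack
matrix} of $P$ is a matrix obtained from the slack matrix of some realization by
positive scalings of rows and columns.

The symbolic slack matrix $S_P(\xx)$ arises from $S_P$ by putting distinct
variables $x_1,\dots,x_t$ in the nonzero positions. With $m=x_1\cdots x_t$, the
{\em slack ideal} \cite{GPRT17} and the {\em affine slack ideal} \cite{GMTW19}
are the ideals of $\CC[\xx]$ given by
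\begin{align*}
I_P&=\langle (d+2)\text{-minors of }S_P(\xx)\rangle:m^\infty,\\
\widetilde I_P&=\langle (d+2)\text{-minors of }[S_P(\xx)\;\one]\rangle:m^\infty.
\end{align*}
We write $\VV_+(I)$ for the set of zeros of $I$ in $\RR^t_{>0}$, and view its
points as nonnegative matrices with the support of $S_P$. Saturation does not
change this set: if $gm^k\in I$, then $g$ vanishes at every zero of $I$ where
$m\neq0$. Hence, for a nonnegative matrix $S$ with the support of $S_P$,
\begin{equation} \label{eq:rank}
\begin{aligned}
S\in\VV_+(I_P)&\iff\rank S\leq d+1,\\
S\in\VV_+(\widetilde I_P)&\iff\rank[S\;\one]\leq d+1.
\end{aligned}
\end{equation}
In particular, $\RR^v_{>0}\times\RR^f_{>0}$ acts on $\VV_+(I_P)$ by row and
column scalings, and $\RR^f_{>0}$ acts on $\VV_+(\widetilde I_P)$ by column
scalings.

\begin{definition}[\cite{GMTW19}]
The quotients $\VV_+(I_P)/(\RR^v_{>0}\times\RR^f_{>0})$ and
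$\VV_+(\widetilde I_P)/\RR^f_{>0}$ are the {\em slack realization space} and the
{\em affine slack realization space} of $P$.
\end{definition}

\section{Realization Spaces from the Ratio Test} \label{sec:main}

We begin with the lemma that carries the proof. In it we allow $d=0$.

\begin{lemma} \label{lem:key}
Let $P$ be a $d$-polytope with vertices $p_i$ and facets $F_j$, and let $E$ be a
real vector space of dimension at most $d+1$. Suppose that vectors $a_i\in E$ and
linear functionals $\ell_j$ on $E$ satisfy
\[
\ell_j(a_i)=0\ \text{ if }p_i\in F_j,\qquad
\ell_j(a_i)>0\ \text{ if }p_i\notin F_j.
\]
Then every $y\in E$ with $\ell_j(y)\geq0$ for all $j$ is a nonnegative
combination of the $a_i$.
\end{lemma}

\begin{proof}
We use induction on $d$. Pick a vertex, say $p_1$, that is missed by some facet.
Among the indices $j$ with $\ell_j(a_1)>0$, choose one that minimizes the ratio
$\lambda=\ell_j(y)/\ell_j(a_1)\geq0$, and put $z=y-\lambda a_1$. Then
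$\ell_k(z)\geq0$ for all $k$, and $z$ lies in $E'=\ker\ell_j$. Since
$\ell_j\neq0$, we have $\dim E'\leq d$. If $d=0$, then $z=0$ and we are done.

Otherwise, use (P1) to write each facet of $F_j$ as $F_j\cap F_k$ for some $k$.
A vertex of $F_j$ lies in this facet exactly when it lies in $F_k$. So the
vectors $a_i\in E'$ with $p_i\in F_j$, together with the restrictions to $E'$ of
the chosen $\ell_k$, satisfy the hypotheses of the lemma for the
$(d-1)$-polytope $F_j$. By induction $z$ is a nonnegative combination of the
$a_i$, and hence so is $y=z+\lambda a_1$.
\end{proof}

\begin{example}
Let $P$ be a square, let $\ell_1,\dots,\ell_4$ be the coordinate functions on
$\RR^4$, and let $E$ be the three-dimensional span of
\[
a_1=(0,1,1,0),\quad a_2=(0,0,1,1),\quad a_3=(1,0,0,1),\quad a_4=(1,1,0,0).
\]
For $y=(2,1,2,3)$ the ratio test selects $j=2$ and leaves $y-a_1=(2,0,1,3)$. We
continue in the edge $F_2=[p_2,p_3]$, whose endpoints are cut out by $F_1$ and
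$F_3$. Subtracting $a_2$ leaves $(2,0,0,2)=2a_3$, so $y=a_1+a_2+2a_3$. \qed
\end{example}

The positive parts of both varieties can now be identified.

\begin{theorem} \label{thm:positive}
The set $\VV_+(\widetilde I_P)$ consists precisely of the true slack matrices of
realizations of $P$, and $\VV_+(I_P)$ consists precisely of the generalized
slack matrices of $P$.
\end{theorem}

\begin{proof}
By \eqref{eq:slack}, the columns of $[S_Q\;\one]$ lie in the column space of
$\Vh$. So \eqref{eq:rank} puts all true slack matrices in
$\VV_+(\widetilde I_P)$ and all generalized ones in $\VV_+(I_P)$.

Conversely, let $S\in\VV_+(\widetilde I_P)$. Extend $\one$ to a basis of the
column space of $[S\;\one]$, and let $\Vh$ be the matrix with these columns. Its
rows are $(1,q_i)$ for points $q_i$ that affinely span $\RR^r$, where $r\leq d$,
and $S=\Vh H$ for some $H$. Apply Lemma~\ref{lem:key} with $E=\RR^{r+1}$,
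$a_i=(1,q_i)$ and $\ell_j(y)=yH_j$. Taking $y=(1,u)$ shows that the inclusion of
the left side in the right side of
\[
Q:=\conv\{q_1,\dots,q_v\}=\{u\in\RR^r:(1,u)H\geq0\}
\]
is indeed an equality.

Record each face of $Q$ by the set of indices $i$ for which it contains $q_i$,
and do the same for $P$. By (P2) and (P3), both face lattices become the same
family of sets, namely $\emptyset$, $\{1,\dots,v\}$ and the intersections of the
sets
\[
Z_j=\{i:S_{ij}=0\}=\{i:p_i\in F_j\}.
\]
As we see from $P$, the atoms of this family are the singletons and its coatoms
are the $Z_j$. Therefore $r=d$, the $q_i$ are the vertices of $Q$, and the $H_j$
give its facet inequalities. So $Q$ realizes $P$ and has slack matrix $S$.

Finally, let $S\in\VV_+(I_P)$. No row of $S$ is zero, since no vertex lies in
all facets. Dividing each row by its sum puts $\one$ in the column space without
changing the rank. The result lies in $\VV_+(\widetilde I_P)$, so it is a true
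slack matrix.
\end{proof}

Note that the factor $H$ in \eqref{eq:slack} has rank $d+1$. Indeed, if $yH=0$,
then Lemma~\ref{lem:key} makes both $y$ and $-y$ nonnegative combinations of the
$(1,q_i)$, and the first coordinate forces all coefficients to vanish. Hence
$S_Q$ has rank $d+1$ and the same column space as $\Vh$. This lets us treat both
notions of equivalence at once; the projective case of the next lemma is
\cite[Corollary~1.5]{GPRT17}, and also appears in \cite{Dob14}.

\begin{lemma} \label{lem:equiv}
Let $Q,Q'$ be realizations of $P$ with slack matrices $S=\Vh H$ and $S'=\Vh'H'$.
They are projectively equivalent if and only if $S'=DSD'$ for positive diagonal
matrices $D,D'$. They are affinely equivalent if and only if this holds with $D$
the identity.
\end{lemma}

\begin{proof}
Fix a positive diagonal matrix $D$. We claim that $S'=DSD'$ for some positive
diagonal $D'$ if and only if
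\begin{equation} \label{eq:M}
\Vh'=D\Vh M\quad\text{for some invertible matrix }M.
\end{equation}
If $S'=DSD'$, then the columns of $\Vh'$ and those of $D\Vh$ are two bases of
the column space of $S'$, which gives \eqref{eq:M}. If \eqref{eq:M} holds, then
$DS=\Vh'(M^{-1}H)$ is nonnegative with the support of $S'$. By
\eqref{eq:unique}, each of its columns is a positive multiple of the
corresponding column of $S'$.

It remains to interpret \eqref{eq:M}. An invertible $M$ defines a projective
transformation $\phi$, with denominator $\delta$, by
$(1,u)M=\delta(u)\,(1,\phi(u))$. Equation \eqref{eq:M} says that
$\phi(q_i)=q_i'$ and $\delta(q_i)=1/D_{ii}$ for all $i$. In that case $\delta>0$
on $Q$, and $\phi(Q)=Q'$ because $M$ maps the cone spanned by the rows of $\Vh$
onto the cone spanned by the rows of $\Vh'$. Conversely, the denominator of a
projective equivalence has no zero on $Q$, so it is positive there after
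possibly replacing $M$ by $-M$. This gives \eqref{eq:M} with
$D_{ii}=1/\delta(q_i)$. Lastly, $D$ is the identity exactly when
$\delta\equiv1$, and the transformations that can be written with
$\delta\equiv1$ are the affine ones.
\end{proof}

\begin{corollary} \label{cor:classes}
The assignment $Q\mapsto S_Q$ induces bijections
\begin{enumerate}
\item from the projective equivalence classes of realizations of $P$ onto
$\VV_+(I_P)/(\RR^v_{>0}\times\RR^f_{>0})$, and
\item from their affine equivalence classes onto
$\VV_+(\widetilde I_P)/\RR^f_{>0}$.
\end{enumerate}
In particular, every orbit contains a true slack matrix.
\end{corollary}

\begin{proof}
The maps are well defined and injective by Lemma~\ref{lem:equiv}, and surjective
by Theorem~\ref{thm:positive}.
\end{proof}

We turn to the classical model. An {\em affine basis} of $P$ is a set $B$ of
$d+1$ labels whose vertices are affinely independent in every realization. The
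space $\mathcal R(P,B)\subset\RR^{v\times d}$ consists of the realizations with
$q_b=p_b$ for all $b\in B$, so it has exactly one member in each affine
equivalence class. Two sets are {\em rationally equivalent} if there is a
homeomorphism between them that is rational and has a rational inverse.

To put coordinates on $\VV_+(\widetilde I_P)/\RR^f_{>0}$, we identify it with
\[
\NN=\{S\in\VV_+(\widetilde I_P):\text{every column of $S$ has sum }1\}.
\]
Dividing each column by its sum is a continuous retraction onto $\NN$ whose
fibers are the orbits, so this identification is a homeomorphism. Setting one
chosen entry of each column to $1$, as in \cite{GMTW19}, gives a rationally
equivalent set, since one passes between the two by dividing columns by linear
forms that are positive on them.

\begin{theorem} \label{thm:rational}
For every affine basis $B$ of $P$, the space $\mathcal R(P,B)$ is rationally
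equivalent to $\VV_+(\widetilde I_P)/\RR^f_{>0}$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:classes}, sending $Q$ to its slack matrix $S=\Vh H$ with
column sums $1$ is a bijection $\mathcal R(P,B)\to\NN$. It suffices to express
it and its inverse by rational formulas whose denominators never vanish.

Let $\Vh_j$ consist of the rows of $\Vh$ with $p_i\in F_j$, and let
$c=\Vh^\top\one$. Then $\Vh_jH_j=0$ and $c^\top H_j=1$, so
$(\Vh_j^\top\Vh_j+cc^\top)H_j=c$. The matrix on the left is positive definite,
because by \eqref{eq:unique} the equations $\Vh_jh=0$ and $c^\top h=0$ force
$h=0$. Thus the $j$th column of $S$ is
\[
\Vh\,\bigl(\Vh_j^\top\Vh_j+cc^\top\bigr)^{-1}c.
\]

For the inverse, let $S_B$ and $A$ consist of the rows of $S$ and of $\Vh$
indexed by $B$. The matrix $A$ is invertible and is the same for all
$Q\in\mathcal R(P,B)$. Since $S_B=AH$ has rank $d+1$, the matrix $S_BS_B^\top$
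is positive definite. Multiplying $S=\Vh A^{-1}S_B$ on the right by $S_B^\top$
gives
\[
\Vh=S\,S_B^\top\bigl(S_BS_B^\top\bigr)^{-1}A. \qedhere
\]
\end{proof}

\section{An Application to Realizability} \label{sec:app}

The proof of Theorem~\ref{thm:positive} used very little about $P$, and it
extends to abstract lattices. Let $\LL$ be a family of subsets of
$\{1,\dots,v\}$ that is closed under intersection and contains $\emptyset$, all
singletons and the whole set. Suppose that every maximal chain in $\LL$ has
$d+2$ members, where $d\geq1$, and let $Z_1,\dots,Z_f$ be its coatoms. Define
$I_\LL$ in the same way as $I_P$, from the symbolic matrix whose $(i,j)$-entry
is zero exactly when $i\in Z_j$.

\begin{corollary} \label{cor:lattice}
Suppose that every interval of length two in $\LL$ has at least four elements.
Then $\LL$ is the face lattice of a $d$-polytope if and only if
$\VV_+(I_\LL)\neq\emptyset$.
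\end{corollary}

\begin{proof}
If $\LL$ is polytopal, a slack matrix gives a point of $\VV_+(I_\LL)$. For the
converse, call the elements of $K\in\LL$ its vertices, and the members of $\LL$
covered by $K$ its facets. If $G$ is a facet of a facet $F$ of $K$, then the
interval $[G,K]$ contains a second facet $F'$ of $K$, and $G=F\cap F'$. This is
(P1). Facets are proper subsets, so each nonempty $K$ has a vertex missed by a
facet. Hence the proof of Lemma~\ref{lem:key} applies to every nonempty
$K\in\LL$, with its rank minus one as its dimension.

By downward induction, the identity $G=F\cap F'$ also shows that every member of
$\LL$ other than the whole set is an intersection of coatoms. In particular, no
index lies in all $Z_j$. Given $S\in\VV_+(I_\LL)$, we may therefore scale its
rows to have sum $1$. The proof of Theorem~\ref{thm:positive} then produces a
polytope whose faces are recorded by the whole set and the intersections of the
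$Z_j$. This family is $\LL$, and the dimension is $d$ by (P3).
\end{proof}

Dobbins \cite{Dob14} proves this criterion under the further assumptions that
the intervals of length two have exactly four elements and that the flag graph
of $\LL$ is connected. By Corollary~\ref{cor:lattice}, both follow from the
existence of the matrix and need not be checked.

\begin{thebibliography}{GMTW19}

\bibitem[D\'ia99]{Dia99}
R.~D\'iaz, \emph{A characterization of Gram matrices of polytopes}, Discrete
Comput. Geom. \textbf{21} (1999), 581--601.

\bibitem[Dob14]{Dob14}
M.~G. Dobbins, \emph{Realizability of polytopes as a low rank matrix completion
problem}, Discrete Comput. Geom. \textbf{51} (2014), 761--778; arXiv:1012.3905.

\bibitem[GG26]{GG26}
Y.~Gao and T.~Gui, \emph{Lattice Bruhat intervals are polytopal},
arXiv:2610.17798, 2026.

\bibitem[GGK$^+$13]{GGKPRT13}
J.~Gouveia, R.~Grappe, V.~Kaibel, K.~Pashkovich, R.~Z. Robinson and R.~R.
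Thomas, \emph{Which nonnegative matrices are slack matrices?}, Linear Algebra
Appl. \textbf{439} (2013), 2921--2933; arXiv:1303.5670.

\bibitem[GLS88]{GLS88}
M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver, \emph{Geometric Algorithms and
Combinatorial Optimization}, Springer, 1988.

\bibitem[GMTW19]{GMTW19}
J.~Gouveia, A.~Macchia, R.~R. Thomas and A.~Wiebe, \emph{The slack realization
space of a polytope}, SIAM J. Discrete Math. \textbf{33} (2019), 1637--1653;
arXiv:1708.04739.

\bibitem[GMW20]{GMW20}
J.~Gouveia, A.~Macchia and A.~Wiebe, \emph{Combining realization space models of
polytopes}, arXiv:2001.11999, 2020.

\bibitem[GPRT17]{GPRT17}
J.~Gouveia, K.~Pashkovich, R.~Z. Robinson and R.~R. Thomas,
\emph{Four-dimensional polytopes of minimum positive semidefinite rank},
J. Combin. Theory Ser. A \textbf{145} (2017), 184--226.

\bibitem[JZ04]{JZ04}
M.~Joswig and G.~M. Ziegler, \emph{Convex hulls, oracles, and homology},
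J. Symbolic Comput. \textbf{38} (2004), 1247--1259; arXiv:math/0301100.

\bibitem[RG96]{RG96}
J.~Richter-Gebert, \emph{Realization Spaces of Polytopes}, Lecture Notes in
Mathematics 1643, Springer, 1996.

\bibitem[Sch86]{Sch86}
A.~Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.

\bibitem[Zie95]{Zie95}
G.~M. Ziegler, \emph{Lectures on Polytopes}, Graduate Texts in Mathematics 152,
Springer, 1995.

\end{thebibliography}

\end{document}
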